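\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\mathrm{Lip}}

\title{A short proof of the risk bounds for Taylor expansion\\ estimators of smooth functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta(P)$ be a parameter with values in a Banach space $E$, and let $f:E\to\R$ have H\"older smoothness $s$. Starting from arbitrary base estimators of $\theta(P)$, Koltchinskii and Li used a Taylor expansion and a sample split to build an estimator $T_f$ of $f(\theta(P))$. They showed that, if $d_{ps}(P)\lesssim n$, then
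\[
\|T_f-f(\theta(P))\|_{L_p}\lesssim_s\|f'\|_{C^{s-1}}
\Bigl[\sqrt{\frac{a_p(P)}{n}}+\Bigl(\sqrt{\frac{d_{ps}(P)}{n}}\Bigr)^{s}\Bigr],
\]
where $a_p(P)$ and $d_{ps}(P)$ are normalized weak and strong moments of the base estimators. We give a short proof of their theorem in full, including the bound on the linear approximation of $T_f$. Inserting the base estimators into the Taylor polynomial one at a time writes the error as a Taylor remainder plus a sum of \emph{linear} forms, each with a coefficient independent of its argument. The theorem then follows from Fubini's theorem and the triangle inequality. The same identity gives the local version of the theorem, and shows that the derivatives of $f$ need to be bounded only at the point $\theta(P)$.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be i.i.d.\ observations whose distribution $P$ belongs to a family $\mathcal P$. Let $\theta:\mathcal P\to E$ be a parameter with values in a Banach space $E$. We are given a functional $f:E\to\R$ of smoothness $s=m+\rho$, where $m$ is an integer and $\rho\in(0,1]$, and wish to estimate $f(\theta(P))$. In many models of dimension $d$, the minimax error over a H\"older ball of functionals has the order $n^{-1/2}+(d/n)^{s/2}$. For $s>2$, the bias of a plug-in estimator generally prevents it from reaching this rate.

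The role of the smoothness of a general functional was studied in the white noise model by Ibragimov, Nemirovski and Khasminskii \cite{INK} and by Nemirovski \cite{Nem}. Three ways of reducing the bias are now in use; Jiao and Han \cite{JH} compare them in the binomial model. The first is the iterated bootstrap of Hall and Martin \cite{HM}, analyzed in high dimensions in \cite{KZ,K1}. The second combines plug-in estimators computed from samples of different sizes \cite{K2}. The third expands $f$ around a preliminary estimator and estimates the terms of the Taylor polynomial \cite{INK,Nem,Robins,ZLZ}.

Koltchinskii and Li \cite{KL} proposed a version of the third method that asks only for moment bounds on the base estimators, which may be biased and nonlinear in the data. Their main result, Theorem~2.1 of \cite{KL}, is the subject of this paper. (Numbers of statements in \cite{KL} refer to the version of October 2023.) For the mean of a distribution, related bounds were obtained by Zhou, Li and Zhang \cite{ZLZ} in Hilbert spaces and by Chang and Kuchibhotla \cite{CK} in Banach spaces. These two papers study different estimators and rely on expansions in degenerate $U$-statistics. The only proof of the theorem of \cite{KL} known to us is the original one.

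That proof has four stages. A moment inequality for multilinear forms of independent random vectors is established first (Lemma~6.1). The $k$-th term of the estimator is then expanded into $2^k-1$ random multilinear forms, the inequality is applied to each of them, and the results are summed by the binomial formula (Lemma~6.2). This yields two risk bounds for a nonrandom center of expansion (Lemma~6.3). Finally, both bounds are integrated over the law of the center.

Our goal is to show that these stages can be bypassed. The $k$-th term of the estimator differs from the $k$-th term of the Taylor polynomial by a sum of just $k$ linear forms in the errors of the base estimators, and linear forms are exactly what the hypothesis of the theorem controls. No multilinear moment inequality and no expansion over subsets are needed. The center stays random throughout, and independence is used once. The linear approximation of the estimator comes from changing a single coefficient in the same sum.

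The ingredients are elementary and are not ours. The telescoping sum is the one that proves continuity of a bounded multilinear map, and exchanging independent variables one at a time goes back to Lindeberg \cite{Lin}. Freezing all variables but one to bring in a weak moment is the first step of Lemma~6.1 in \cite{KL}. What we add is the observation that, after telescoping, this one step is enough.

We close with some notation. All norms, including operator norms of multilinear forms, are written $\|\cdot\|$, and $\langle x,u\rangle$ is the value of $u\in E^*$ at $x\in E$. Derivatives are Fr\'echet derivatives. For a map $g$ from $U\subset E$ to a Banach space, put
\[
\|g\|_{L_\infty(U)}:=\sup_{x\in U}\|g(x)\|,\qquad
\|g\|_{\Lip_\rho(U)}:=\sup_{x,y\in U,\ x\ne y}\frac{\|g(x)-g(y)\|}{\|x-y\|^\rho},
\]
omitting $U$ when $U=E$. We write $f'\in C^{s-1}(E)$ if
\[
\|f'\|_{C^{s-1}}:=\max\bigl(\|f'\|_{L_\infty},\dots,\|f^{(m)}\|_{L_\infty},\|f^{(m)}\|_{\Lip_\rho}\bigr)<\infty .
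\]
For a random variable or vector $\xi$, let $\|\xi\|_{L_p}:=(\E\|\xi\|^p)^{1/p}$, the expectation being taken under $P$. Subscripts of $\lesssim$ and $\asymp$ list the parameters on which the constants may depend. As in \cite{KL}, the functions of the sample that occur below are understood to be measurable; this is automatic for Borel base estimators with separable range.

The one analytic fact that we use is Taylor's formula: if $U$ is open and convex, $g$ is $q$ times continuously differentiable in $U$, and $x,y\in U$, then
\begin{equation}\label{taylor}
\Bigl\|g(y)-\sum_{k=0}^q\frac{g^{(k)}(x)[y-x,\dots,y-x]}{k!}\Bigr\|
\le\frac{\|g^{(q)}\|_{\Lip_\rho(U)}}{q!}\,\|y-x\|^{q+\rho}.
\end{equation}

Section~\ref{main} describes the estimator and states the results. Section~\ref{proofs} contains the proofs, beginning with that of the main theorem.

\section{Main results}\label{main}

Fix $P\in\mathcal P$ and write $\theta=\theta(P)$. Let $\hat\theta_n=\hat\theta_n(X_1,\dots,X_n)$, $n\ge1$, be the base estimators. Following \cite{KL}, we measure their accuracy in two ways.

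\begin{definition}
For $p\ge1$, let
\[
a_p(P):=\sup_{n\ge1}\sup_{\|u\|\le1}n\|\langle\hat\theta_n-\theta,u\rangle\|_{L_p}^2,\qquad
d_p(P):=\sup_{n\ge1}n\|\hat\theta_n-\theta\|_{L_p}^2 .
\]
\end{definition}

Set aside a block of $n^{(0)}$ observations, $1\le n^{(0)}\le n-m$, and let $\hat\theta^{(0)}$ be the base estimator computed from it. For each $k=1,\dots,m$, divide the remaining observations into $k$ nonempty blocks of sizes $n_1^{(k)},\dots,n_k^{(k)}$, and let $\hat\theta_1^{(k)},\dots,\hat\theta_k^{(k)}$ be the base estimators computed from these blocks. Then
\begin{equation}\label{indep}
\hat\theta^{(0)},\hat\theta_1^{(k)},\dots,\hat\theta_k^{(k)}\ \text{ are independent, for each fixed }k .
\end{equation}
Blocks that belong to different values of $k$ may overlap. The estimator of Koltchinskii and Li is
\begin{equation}\label{T}
T_f:=f(\hat\theta^{(0)})+\sum_{k=1}^m\frac1{k!}\,
f^{(k)}(\hat\theta^{(0)})\bigl[\hat\theta_1^{(k)}-\hat\theta^{(0)},\dots,\hat\theta_k^{(k)}-\hat\theta^{(0)}\bigr].
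\end{equation}
Its error will be compared with the linear form
\[
\ell:=\langle\hat\theta_1^{(1)}-\theta,f'(\theta)\rangle .
\]

\begin{theorem}[{\cite[Theorem 2.1]{KL}}]\label{thm:main}
Let $m\ge2$, $\rho\in(0,1]$, $s=m+\rho$ and $p\ge1$. Assume that $f'\in C^{s-1}(E)$, that $d_{ps}(P)<\infty$, and that $n_j^{(k)}\asymp_m n$ for $1\le j\le k\le m$.

(i) If also $n^{(0)}\asymp_m n$, then
\[
\|T_f-f(\theta)\|_{L_p}\lesssim_m
\max_{1\le k\le m}\|f^{(k)}\|_{L_\infty}\sqrt{\frac{a_p(P)}n}\Bigl(\sqrt{\frac{d_{ps}(P)}n}\Bigr)^{k-1}
+\|f^{(m)}\|_{\Lip_\rho}\Bigl(\sqrt{\frac{d_{ps}(P)}n}\Bigr)^{s}.
\]

(ii) For any $n^{(0)}$,
\[
\|T_f-f(\theta)-\ell\|_{L_p}\lesssim_m
\max_{2\le k\le m}\|f^{(k)}\|_{L_\infty}\sqrt{\frac{a_p(P)}n}\Bigl(\sqrt{\frac{d_{ps}(P)}{n^{(0)}}}\Bigr)^{k-1}
+\|f^{(m)}\|_{\Lip_\rho}\Bigl(\sqrt{\frac{d_{ps}(P)}{n^{(0)}}}\Bigr)^{s}.
\]
\end{theorem}

Both claims will be read off from identity \eqref{identity} below. That identity also handles functionals that are smooth only near $\theta$. For $M>0$, let $\tilde T_f:=(T_f\vee(-M))\wedge M$. If the derivatives in \eqref{T} do not exist at $\hat\theta^{(0)}$, give $\tilde T_f$ any value in $[-M,M]$.

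\begin{theorem}\label{thm:local}
Let $m,\rho,s,p$, the base estimators and the sizes $n_j^{(k)}$ be as in Theorem~\ref{thm:main}. Let $U$ be the open ball with center $\theta$ and radius $\delta\in(0,1]$. Assume that $f$ is bounded on $E$ and $m$ times continuously differentiable in $U$, with $\|f^{(m)}\|_{\Lip_\rho(U)}<\infty$.

(i) If $n^{(0)}\asymp_m n$ and $M\ge\|f\|_{L_\infty}$, then
\[
\|\tilde T_f-f(\theta)\|_{L_p}\lesssim_m
\max_{1\le k\le m}\|f^{(k)}\|_{L_\infty(U)}\sqrt{\frac{a_p(P)}n}
+\bigl(M+\|f^{(m)}\|_{\Lip_\rho(U)}\bigr)\Bigl(\frac1\delta\sqrt{\frac{d_{ps}(P)}n}\Bigr)^{s}.
\]

(ii) If $M\ge\|f\|_{L_\infty}+\delta\|f'(\theta)\|$, then, for any $n^{(0)}$,
\begin{align*}
\|\tilde T_f-f(\theta)-\ell\|_{L_p}\lesssim_m{}&
\max_{2\le k\le m}\|f^{(k)}\|_{L_\infty(U)}\sqrt{\frac{a_p(P)}n}\sqrt{\frac{d_{ps}(P)}{n^{(0)}}}\\
&+\bigl(M+\|f^{(m)}\|_{\Lip_\rho(U)}\bigr)\Bigl(\frac1\delta\sqrt{\frac{d_{ps}(P)}{n^{(0)}}}\Bigr)^{s}.
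\end{align*}
\end{theorem}

This contains Theorem~2.2 of \cite{KL}. Part (ii) of that theorem assumes $d_{ps}(P)\lesssim n^{(0)}$ and $M\ge\|f\|_{L_\infty}+\delta\|f\|_{\Lip_1}$, and omits the factor $\sqrt{d_{ps}(P)/n^{(0)}}$ from the first term.

For the $U$-statistic estimators of \cite{ZLZ,CK}, the derivatives of $f$ enter the $L_2$ risk bounds only through their values at $\theta$, apart from the H\"older constant of $f^{(m)}$. Chang and Kuchibhotla point to this as one of their refinements of Theorem~\ref{thm:main}. The estimator \eqref{T} has the same property, for all $p\ge1$ and all base estimators.

\begin{proposition}\label{prop:point}
In Theorem~\ref{thm:main}, it is enough to assume that $f$ is $m$ times continuously differentiable with $\|f^{(m)}\|_{\Lip_\rho}<\infty$, instead of $f'\in C^{s-1}(E)$. Both bounds then hold with $\|f^{(k)}(\theta)\|$ in place of $\|f^{(k)}\|_{L_\infty}$.
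\end{proposition}

Finally, we record the bound quoted in the abstract.

\begin{corollary}\label{cor}
Let $s=m+\rho$ with $m\ge1$, let $p\ge1$, and let $f'\in C^{s-1}(E)$. If all block sizes are $\asymp_m n$ and $d_{ps}(P)\lesssim n$, then
\[
\|T_f-f(\theta)\|_{L_p}\lesssim_s\|f'\|_{C^{s-1}}
\Bigl[\sqrt{\frac{a_p(P)}{n}}+\Bigl(\sqrt{\frac{d_{ps}(P)}{n}}\Bigr)^{s}\Bigr].
\]
\end{corollary}

In the remaining case $s=1$, the estimator is $T_f=f(\hat\theta^{(0)})$ and the bound is the mean value inequality.

\section{Upper bounds: a general inequality and proofs}\label{proofs}

In this section, $t:=\hat\theta^{(0)}$ and $\hat\theta_j^{(k)}$, $1\le j\le k\le m$, may be any random vectors in $E$ that satisfy \eqref{indep}. Put $\eps_j^{(k)}:=\hat\theta_j^{(k)}-\theta$ and
\[
\Delta:=\|t-\theta\|+\max_{j,k}\|\eps_j^{(k)}\|,\qquad
A:=\max_{j,k}\sup_{\|u\|\le1}\|\langle\eps_j^{(k)},u\rangle\|_{L_p},\qquad
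B:=\|\Delta\|_{L_{ps}} .
\]
We assume $B<\infty$. By Jensen's inequality, $\|\Delta^\gamma\|_{L_p}\le B^\gamma$ for $0\le\gamma\le s$.

\begin{theorem}\label{thm:general}
Let $U\subset E$ be open and convex, with $\theta\in U$ and $t\in U$ a.s. Let $f$ be $m\ge1$ times continuously differentiable in $U$, with finite $D_k:=\|f^{(k)}\|_{L_\infty(U)}$, $1\le k\le m$, and $H:=\|f^{(m)}\|_{\Lip_\rho(U)}$. Then
\begin{equation}\label{first}
\|T_f-f(\theta)\|_{L_p}\le A\sum_{k=1}^m\frac{D_kB^{k-1}}{(k-1)!}+\frac{HB^s}{m!}.
\end{equation}
If $m\ge2$, then also
\begin{equation}\label{second}
\|T_f-f(\theta)-\ell\|_{L_p}\le AD_2B+A\sum_{k=2}^m\frac{D_kB^{k-1}}{(k-1)!}+\frac{HB^s}{m!}.
\end{equation}
\end{theorem}

\begin{proof}
Define $V_j^{(k)}\in E^*$ by leaving the $j$-th argument of $f^{(k)}(t)$ free:
\[
\langle x,V_j^{(k)}\rangle:=f^{(k)}(t)\bigl[\hat\theta_1^{(k)}-t,\dots,\hat\theta_{j-1}^{(k)}-t,\ x,\ \theta-t,\dots,\theta-t\bigr],\qquad x\in E .
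\]
Start from $f^{(k)}(t)[\theta-t,\dots,\theta-t]$ and, for $j=1,\dots,k$ in turn, change the $j$-th argument to $\hat\theta_j^{(k)}-t$. The $j$-th change adds $\langle\eps_j^{(k)},V_j^{(k)}\rangle$. Doing this for every $k$ turns the Taylor polynomial for $f(\theta)$ centered at $t$ into $T_f$. Hence, by \eqref{taylor},
\begin{equation}\label{identity}
T_f-f(\theta)=\sum_{k=1}^m\frac1{k!}\sum_{j=1}^k\langle\eps_j^{(k)},V_j^{(k)}\rangle-R,
\qquad |R|\le\frac{H}{m!}\|t-\theta\|^s\le\frac{H}{m!}\Delta^s .
\end{equation}
The coefficient $V_j^{(k)}$ is a function of $t,\hat\theta_1^{(k)},\dots,\hat\theta_{j-1}^{(k)}$, so it is independent of $\eps_j^{(k)}$. Integrating over $\eps_j^{(k)}$ first gives
\begin{equation}\label{fubini}
\|\langle\eps_j^{(k)},V_j^{(k)}\rangle\|_{L_p}\le A\,\|V_j^{(k)}\|_{L_p}.
\end{equation}
Each of the $k-1$ filled arguments in $V_j^{(k)}$ has norm at most $\Delta$. Thus $\|V_j^{(k)}\|\le D_k\Delta^{k-1}$, and the right side of \eqref{fubini} is at most $AD_kB^{k-1}$. The triangle inequality in \eqref{identity} now gives \eqref{first}.

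Subtracting $\ell$ from \eqref{identity} only replaces the coefficient $V_1^{(1)}=f'(t)$ by $f'(t)-f'(\theta)$. This is still a function of $t$, and its norm is at most $D_2\Delta$. So the term $k=1$ now contributes at most $AD_2B$, which gives \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor}]
Take $U=E$. Since $n_j^{(k)}\asymp_m n\ge n^{(0)}$,
\begin{equation}\label{AB}
A\lesssim_m\sqrt{\frac{a_p(P)}n},\qquad
B\le\sqrt{\frac{d_{ps}(P)}{n^{(0)}}}+\sum_{j,k}\sqrt{\frac{d_{ps}(P)}{n_j^{(k)}}}\lesssim_m\sqrt{\frac{d_{ps}(P)}{n^{(0)}}}.
\end{equation}
With these bounds, \eqref{first} is claim (i) and \eqref{second} is claim (ii). The corollary is \eqref{first} in the case $B\lesssim_m1$.
\end{proof}

The main theorem is now proved. We turn to its two variants.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\bar t:=t$ if $t\in U$ and $\bar t:=\theta$ otherwise, and let $\bar T$ be the expression \eqref{T} with center $\bar t$. The vector $\bar t$ is a function of $t$, lies in $U$, and satisfies $\|\bar t-\theta\|\le\|t-\theta\|$. Therefore \eqref{first} and \eqref{second} hold for $\bar T$, with $A$ and $B$ computed from the original estimators.

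Let $Y:=f(\theta)$ in case (i) and $Y:=f(\theta)+\ell$ in case (ii). Since $|\ell|\le\|f'(\theta)\|\Delta$, the condition on $M$ gives, in either case,
\begin{equation}\label{Y}
|Y|\le M\,(1\vee\Delta/\delta).
\end{equation}
If $\Delta<\delta$, then $T_f=\bar T$ and $Y\in[-M,M]$, so truncation does not increase the distance to $Y$. If $\Delta\ge\delta$, then $|\tilde T_f-Y|\le2M\Delta/\delta$. Thus $|\tilde T_f-Y|\le|\bar T-Y|+2M(\Delta/\delta)^s$ always, and
\[
\|\tilde T_f-Y\|_{L_p}\le\|\bar T-Y\|_{L_p}+2M(B/\delta)^s .
\]
If $B\le\delta$, bound the first term by \eqref{first} or \eqref{second}, using $B^{k-1}\le B\le1$ for $k\ge2$ and $B^s\le(B/\delta)^s$. If $B>\delta$, then \eqref{Y} alone gives
\[
\|\tilde T_f-Y\|_{L_p}\le2M+MB/\delta\le3M(B/\delta)^s .
\]
In both situations, the claims follow from \eqref{AB}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Identity \eqref{identity} and bound \eqref{fubini} do not use the finiteness of $D_k$, so only the coefficients have to be estimated again. Applying \eqref{taylor} to $g=f^{(k)}$ at the point $\theta$, we get
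\[
\|f^{(k)}(t)-f^{(k)}(\theta)\|\le\sum_{i=k+1}^m\|f^{(i)}(\theta)\|\Delta^{i-k}+H\Delta^{s-k}.
\]
It follows that
\[
\|V_j^{(k)}\|_{L_p}\le\sum_{i=k}^m\|f^{(i)}(\theta)\|B^{i-1}+HB^{s-1},
\]
and that $\|f'(t)-f'(\theta)\|_{L_p}$ obeys this bound with $k=2$. Insert these estimates in \eqref{identity} and \eqref{fubini}. The one new term, $AHB^{s-1}$, is at most $HB^s$ because $A\le B$. It remains to use \eqref{AB}.
\end{proof}

\begin{remark}
In \cite{KL}, Theorem~2.1 is deduced from Theorem~6.1, which has explicit constants and involves only $L_p$-norms of the errors $\eps_j^{(k)}$. That statement also follows from \eqref{identity}. Put $r:=\|t-\theta\|$, $\beta_q:=\|r\|_{L_q}$ and $b:=\max_{j,k}\|\eps_j^{(k)}\|_{L_p}$. Then
\[
\|V_j^{(k)}\|\le D_k\,r^{k-j}\prod_{i<j}\bigl(r+\|\eps_i^{(k)}\|\bigr).
\]
Integrating over the independent vectors $\eps_i^{(k)}$ first, we obtain, for $k\ge2$,
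\[
\|V_j^{(k)}\|_{L_p}\le D_k\|(r+b)^{k-1}\|_{L_p}\le2^{k-2}D_k\bigl(b^{k-1}+\beta_{p(k-1)}^{k-1}\bigr).
\]
Moreover, $\|V_1^{(1)}\|\le D_1$, $\|f'(t)-f'(\theta)\|_{L_p}\le D_2\beta_p$ and $\|R\|_{L_p}\le H\beta_{ps}^s/m!$. With these estimates, \eqref{identity} and \eqref{fubini} give both bounds of \cite[Theorem~6.1]{KL}, with the same constants.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:general} uses \eqref{indep} only through \eqref{fubini}. The theorem therefore holds for dependent estimators too, provided that $A$ is an a.s.\ upper bound for the weak $L_p$-norm $\sup_{\|u\|\le1}\|\langle\eps_j^{(k)},u\rangle\|_{L_p}$ computed under the conditional law of $\eps_j^{(k)}$ given $t,\hat\theta_1^{(k)},\dots,\hat\theta_{j-1}^{(k)}$.

None of our proofs requires independence between different values of $k$. The argument for the second bound of \cite[Theorem~6.2]{KL}, on which part (ii) of the local theorem rests there, factorizes an expectation involving $\hat\theta_1^{(1)}$ and $\hat\theta_j^{(k)}$, $k\ge2$, although these estimators share observations. The proof of Theorem~\ref{thm:local} avoids that step.
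\end{remark}

\end{document}
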